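\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\gd}{\text{\rm gd}}
\newcommand{\fedm}{\text{\rm ed}}
\newcommand{\spn}{\text{\rm span}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}

\begin{document}

\title{Graphs with Gram dimension at most four:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Graphs with Gram dimension at most four}
\institute{}
\maketitle

\begin{abstract}
A graph has Gram dimension at most $k$ if any vectors placed at its nodes can be replaced by vectors in $\oR^k$ with the same lengths and the same inner products along the edges. Laurent and Varvitsiotis proved that the forbidden minors for this property are $K_{k+1}$ when $k\le 3$, and $K_5$ and $K_{2,2,2}$ when $k=4$. Nearly all of their proof is a case analysis of stress matrices for two cubic graphs, $V_8$ and $C_5\times C_2$. We replace this analysis by a short argument in elementary linear algebra. At a node of degree three, a vector in $\oR^4$ that is too short can always be lengthened. So the vectors may first be made as short as possible, and then the constraints on their lengths become redundant. Counting edges now settles $V_8$, and a look at the 4-cycles settles $C_5\times C_2$.
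\end{abstract}

\section{Introduction}

Suppose that some entries of a symmetric matrix are prescribed, and that the others can be chosen so as to make the matrix positive semidefinite (psd). How small can the rank of such a completion be made? This question arises in distance geometry, and in the search for low rank solutions to sparse semidefinite programs. The Gram dimension, introduced by Laurent and Varvitsiotis \cite{LV12,LV14}, is the best rank bound that depends only on the positions of the prescribed entries.

We write $\SSS^n$ for the space of real symmetric $n\times n$ matrices and $\SSS^n_+$ for its psd cone. Graphs are finite and simple, and $N(i)$ is the set of neighbors of node $i$.

\begin{definition}\label{defgd}
For a graph $G=([n],E)$, the Gram dimension $\gd(G)$ is the least $k\ge 1$ such that every $X\in\SSS^n_+$ agrees, on the diagonal and at all positions $ij\in E$, with some matrix in $\SSS^n_+$ of rank at most $k$.
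\end{definition}

The purpose of this paper is to give a short proof of the following result.

\medskip\noindent
{\bf Main Theorem} (Laurent and Varvitsiotis \cite{LV12,LV14}){\bf .}
{\em Let $G$ be a graph. If $k\in\{1,2,3\}$, then $\gd(G)\le k$ exactly when $K_{k+1}$ is not a minor of $G$. Moreover, $\gd(G)\le 4$ exactly when neither $K_5$ nor $K_{2,2,2}$ is a minor of $G$.}
\medskip

A known decomposition of graphs reduces the theorem to the two inequalities
\begin{equation}\label{eqtwo}
\gd(V_8)\le 4,\qquad \gd(C_5\times C_2)\le 4,
\end{equation}
where $V_8$ is the Wagner graph and $C_5\times C_2$ is the pentagonal prism. This is where the difficulty lies. The only earlier proof of (\ref{eqtwo}) that we know is outlined in \cite{LV12} and carried out in \cite{LV14}. It follows Belk's treatment \cite{Belk} of the same two graphs for Euclidean distances, in the semidefinite formulation of So and Ye \cite{SY06}. One maximizes the inner product along a non-edge, obtains a stress matrix from the dual program, and folds the vectors into $\oR^4$ in a way that depends on the support of that matrix. The prism requires many cases, as well as a genericity assumption on the data.

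Our proof uses no duality, stress matrices or genericity. Its starting point is the rank reduction argument of Barvinok \cite{Bar95} and Pataki \cite{Pa98}, which gives
\begin{equation}\label{eqBP}
|V|+|E|<\binom{k+2}{2}\ \Longrightarrow\ \gd(G)\le k
\end{equation}
for a graph $G=(V,E)$. For $k=4$ this allows 14 prescribed entries, while our two graphs have 20 and 25. We show that {\em the term $|V|$ can be dropped from (\ref{eqBP}) when all degrees are less than $k$} (Theorem~\ref{theocount}). This covers $V_8$, which has 12 edges. The prism has 15 edges, one too many, and we exclude the resulting equality case by a direct argument.

To remove the term $|V|$, we let the diagonal entries decrease and minimize the trace. This optimization problem is familiar from minimum trace factor analysis (see \cite{Sh82}). The diagonal is then restored by moving each vector orthogonally to its neighbors, a step related to the folding of nodes of small degree in \cite{Belk,LV14}. As far as we know, the combination of these steps, the bound that it yields, and the argument for the prism are new.

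\medskip
Section~\ref{secbasic} proves the elementary properties of $\gd(G)$ that we need, and Section~\ref{secchar} reduces the Main Theorem to (\ref{eqtwo}). Both follow \cite{LV12}. The only result they use without proof is the purely graph theoretical Theorem~\ref{theostructure}, which is also quoted in \cite{LV12,LV14}. Section~\ref{sectrace} contains the new proof of (\ref{eqtwo}). Section~\ref{seclinks} records the consequences for two related graph parameters.

\section{Basic definitions and properties}\label{secbasic}

It is convenient to work with vectors instead of their Gram matrices.

\begin{definition}
A configuration of $G=(V,E)$ is a family $\pb=(p_i)_{i\in V}$ of vectors in some Euclidean space. A configuration $\qb$, possibly in another space, is equivalent to $\pb$ if
$$q_i^Tq_j=p_i^Tp_j\quad (ij\in E),\qquad \|q_i\|=\|p_i\|\quad (i\in V).$$
\end{definition}

The psd matrices of rank at most $k$ are the Gram matrices of vectors in $\oR^k$. Thus $\gd(G)\le k$ means that every configuration of $G$ is equivalent to one in $\oR^k$. In particular $\gd(K_n)=n$, the lower bound coming from $n$ orthonormal vectors.

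\begin{lemma}\label{lemminor}
If $H$ is a minor of $G$, then $\gd(H)\le\gd(G)$.
\end{lemma}

\begin{proof}
There are disjoint nonempty connected node sets $B_x$ in $G$, indexed by the nodes $x$ of $H$, such that some edge of $G$ joins $B_x$ to $B_y$ whenever $xy$ is an edge of $H$. Given a configuration $\pb$ of $H$, place $p_x$ at every node of $B_x$, and the zero vector at all nodes outside these sets. Let $\qb$ be an equivalent configuration of $G$ in $\oR^{\gd(G)}$. Equivalence preserves the distance between the vectors at adjacent nodes, so $\qb$ is constant on each $B_x$. These constant values form a configuration of $H$ equivalent to $\pb$.
\qed\end{proof}

The union of two graphs is called their {\em clique sum} if their common nodes form a clique, possibly empty, in each of them. Clique sums of several graphs are obtained by repeating this operation.

\begin{lemma}\label{lemsum}
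A clique sum of graphs with Gram dimension at most $k$ has Gram dimension at most $k$.
\end{lemma}

\begin{proof}
It suffices to treat two summands. Given a configuration of the sum, replace its restriction to each summand by an equivalent configuration in $\oR^k$. The two new configurations have the same Gram matrix on the common clique. After applying an orthogonal transformation to one of them, they agree on this clique and can be glued together.
\qed\end{proof}

\section{Characterizing graphs with Gram dimension at most 4}\label{secchar}

We begin with the one obstruction that is not a complete graph. Up to relabeling and scaling, the example is that of \cite{LV12}.

\begin{lemma}\label{lemoct}
$\gd(K_{2,2,2})\ge 5$.
\end{lemma}

\begin{proof}
Label the nodes $1,\ldots,6$ so that the non-edges are $14$, $25$ and $36$. Take $p_1,\ldots,p_5$ orthonormal and $p_6=p_4+p_5$, and let $\qb$ be equivalent to $\pb$. Since $\{4,5,6\}$ is a clique, $\|q_6-q_4-q_5\|=\|p_6-p_4-p_5\|=0$. Therefore
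$$q_1^Tq_4=q_1^Tq_6-q_1^Tq_5=0,\qquad q_2^Tq_5=q_2^Tq_6-q_2^Tq_4=0.$$
All other pairs in $\{1,\ldots,5\}$ are edges, so $q_1,\ldots,q_5$ are orthonormal.
\qed\end{proof}

The graph $V_8$ is a cycle of length 8 together with the four chords joining opposite nodes. The graph $C_5\times C_2$ has nodes $u_i,w_i$ and edges
$$u_iu_{i+1},\qquad w_iw_{i+1},\qquad u_iw_i\qquad (i\in\oZ/5\oZ).$$
Both graphs are cubic, and they have 12 and 15 edges, respectively. They enter through the following decomposition.

\begin{theorem}\label{theostructure}
Let $G$ be a graph.
\begin{itemize}
\item[(a)] If $k\in\{1,2,3\}$ and $K_{k+1}$ is not a minor of $G$, then $G$ is contained in a clique sum of copies of $K_k$.
\item[(b)] If neither $K_5$ nor $K_{2,2,2}$ is a minor of $G$, then $G$ is contained in a clique sum of copies of $K_4$, $V_8$ and $C_5\times C_2$.
\end{itemize}
\end{theorem}

Part (a) describes edgeless graphs, forests and series-parallel graphs \cite{Du65}. For part (b) see \cite{BC} or \cite{H96}; it is a companion to the forbidden minor characterization of partial 3-trees in \cite{APC90}.

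\medskip\noindent
{\em Proof of the Main Theorem.}
We have $\gd(K_{k+1})=k+1$ and $\gd(K_{2,2,2})\ge 5$, so Lemma~\ref{lemminor} shows that the listed minors must be excluded. Conversely, by Theorem~\ref{theostructure} and Lemmas~\ref{lemminor} and~\ref{lemsum}, it is enough to bound the Gram dimension of the summands. We know that $\gd(K_k)=k$. The two inequalities (\ref{eqtwo}) are proved in Corollary~\ref{corV8} and Theorem~\ref{theoprism} below.
\qed

\section{Using trace minimization}\label{sectrace}

We relax the notion of equivalence by allowing the vectors to become shorter.

\begin{definition}
Let $\pb$ and $\qb$ be configurations of $G=(V,E)$, possibly in different spaces. We call $\qb$ a shortening of $\pb$ if
$$q_i^Tq_j=p_i^Tp_j\quad (ij\in E),\qquad \|q_i\|\le\|p_i\|\quad (i\in V).$$
\end{definition}

When the degrees are small, nothing is lost by this relaxation.

\begin{lemma}\label{lemlift}
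Assume that every node of $G$ has degree less than $k$. If $\pb$ has a shortening $\qb$ in $\oR^k$, then $\pb$ is equivalent to a configuration in $\oR^k$.
\end{lemma}

\begin{proof}
Fix a node $i$. As $|N(i)|<k$, some nonzero $z\in\oR^k$ is orthogonal to $q_j$ for all $j\in N(i)$. As $\|q_i\|\le\|p_i\|$, there is a real $t$ with $\|q_i+tz\|=\|p_i\|$. Replacing $q_i$ by $q_i+tz$ corrects the length at $i$, and changes no other length and no inner product along an edge. Do this at each node in turn, always using the current configuration.
\qed\end{proof}

The gain is that, in a shortest configuration, the lengths no longer count as constraints in the rank reduction argument of \cite{Bar95,Pa98}. For vectors $x,y\in\oR^r$, put $x\circ y=xy^T+yx^T\in\SSS^r$.

\begin{lemma}\label{lemshort}
Every configuration $\pb$ of a graph $G=(V,E)$ has a shortening $\qb$ that spans a space $\oR^r$ ($r\ge 0$) and has the following properties:
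\begin{itemize}
\item[(i)] $q_i\in\spn\{q_j\mid j\in N(i)\}$ for every $i\in V$;
\item[(ii)] the matrices $q_i\circ q_j$ ($ij\in E$) span $\SSS^r$. In particular, $\binom{r+1}{2}\le |E|$.
\end{itemize}
\end{lemma}

\begin{proof}
The Gram matrices of the shortenings of $\pb$ form the nonempty compact set
$$F=\{X\succeq 0\mid X_{ij}=p_i^Tp_j\ (ij\in E),\ \ X_{ii}\le\|p_i\|^2\ (i\in V)\}.$$
Among the matrices of minimum trace in $F$, choose one of minimum rank $r$. It is the Gram matrix of a shortening $\qb$ that spans $\oR^r$.

(i) Replacing $q_i$ by its orthogonal projection onto $\spn\{q_j\mid j\in N(i)\}$ preserves all inner products along edges. If $q_i$ were not in this span, the projection would be strictly shorter, and we would get a matrix in $F$ of smaller trace.

(ii) If not, some nonzero $A\in\SSS^r$ is orthogonal to all these matrices, that is, $q_i^TAq_j=0$ for all $ij\in E$. By (i), this implies $q_i^TAq_i=0$ for all $i\in V$. Multiplying $A$ by a nonzero real number, we may assume that its largest eigenvalue is 1. Then $I-A$ is psd and singular, and the vectors $(I-A)^{1/2}q_i$ form a configuration equivalent to $\qb$. Their Gram matrix lies in $F$, has minimum trace, and has rank less than $r$, a contradiction.
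\qed\end{proof}

\begin{theorem}\label{theocount}
If every node of $G=(V,E)$ has degree less than $k$ and $|E|<\binom{k+2}{2}$, then $\gd(G)\le k$.
\end{theorem}

\begin{proof}
For any configuration, the shortening given by Lemma~\ref{lemshort} has $r\le k$. Hence Lemma~\ref{lemlift} applies.
\qed\end{proof}

As $V_8$ is cubic and has $12<15$ edges, we obtain the first inequality in (\ref{eqtwo}).

\begin{corollary}\label{corV8}
$\gd(V_8)\le 4$.
\end{corollary}

Counting alone cannot give the second inequality, because the Petersen graph is also cubic with 15 edges, and it has a $K_5$ minor. We use the 4-cycles of the prism.

\begin{theorem}\label{theoprism}
$\gd(C_5\times C_2)\le 4$.
\end{theorem}

\begin{proof}
Given a configuration, take $\qb$ and $r$ as in Lemma~\ref{lemshort}. By Lemma~\ref{lemlift} it suffices to show that $r\le 4$. Suppose not. Then, by (ii), $r=5$ and the 15 matrices $q_i\circ q_j$ ($ij\in E$) are linearly independent.

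Say that a node $v$ lies in a subspace $U$ if $q_v\in U$. When $\dim U=d$, the matrices $x\circ y$ with $x,y\in U$ span a space of dimension $\binom{d+1}{2}$. Hence:
\begin{equation}\label{eqcount}
\text{the nodes lying in a $d$-dimensional subspace induce at most $\tbinom{d+1}{2}$ edges.}
\end{equation}

Consider the five {\em squares} $Q_i=\{u_i,u_{i+1},w_{i+1},w_i\}$, and let $U_i$ be the span of the four vectors at $Q_i$. Each node of $Q_i$ has two neighbors in $Q_i$ and one {\em outer} neighbor. Call a node of $Q_i$ {\em good} (for $Q_i$) if its vector is not in the span of the vectors at its two neighbors in $Q_i$. When the vector at a good node is expressed as in (i), the outer neighbor must have a nonzero coefficient. Hence:
\begin{equation}\label{eqgood}
\text{the outer neighbor of a good node of $Q_i$ lies in $U_i$.}
\end{equation}

We claim that $\dim U_i=4$ for all $i$. By symmetry, let $i=1$, and suppose that $\dim U_1\le 3$. Two opposite nodes of $Q_1$ cannot both fail to be good, for then $U_1$ would be spanned by the vectors at the other two, and the four edges of $Q_1$ would violate (\ref{eqcount}). So $Q_1$ has two adjacent good nodes. Up to symmetry, they are $u_2,w_2$ or $w_1,w_2$.
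\begin{itemize}
\item If $u_2,w_2$ are good, then by (\ref{eqgood}) the nodes $u_1,u_2,u_3,w_1,w_2,w_3$ lie in $U_1$. They induce seven edges, contradicting (\ref{eqcount}).
\item If $w_1,w_2$ are good, then by (\ref{eqgood}) the nodes $u_1,u_2,w_1,w_2,w_3,w_5$ lie in $U_1$. These six nodes and $u_4$ lie in $W=U_1+\oR q_{u_4}$. The remaining nodes $u_3,u_5,w_4$ are pairwise nonadjacent, so by (i) they lie in $W$ too. As $\dim W\le 4$, this contradicts $r=5$.
\end{itemize}
This proves the claim.

The four vectors at each square $Q_i$ are therefore linearly independent, so all its nodes are good. Now (\ref{eqgood}) gives $U_{i+1}\subseteq U_i$ for all $i$. Thus every node lies in the 4-dimensional space $U_1$, again contradicting $r=5$.
\qed\end{proof}

This completes the proof of the Main Theorem.

\section{Links to related graph parameters}\label{seclinks}

Let $\fedm(G)$ be the least $k$ such that any points placed at the nodes of $G$ can be replaced by points in $\oR^k$ with the same Euclidean distances along the edges. Let $\nu^=(G)$ be the Colin de Verdi\`ere type parameter of van der Holst \cite{H03}. The inequalities
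$$\fedm(G)\le\gd(G)-1,\qquad \nu^=(G)\le\gd(G)$$
have short proofs in \cite{LV14}, which do not depend on (\ref{eqtwo}). As observed there, the Main Theorem then implies that graphs with neither a $K_5$ nor a $K_{2,2,2}$ minor satisfy $\fedm(G)\le 3$ and $\nu^=(G)\le 4$. These are the hard directions of the characterizations of Belk and Connelly \cite{Belk,BC} and of van der Holst \cite{H03}. In particular, Section~\ref{sectrace} also gives a short proof of the main result of \cite{Belk}, that $V_8$ and $C_5\times C_2$ are 3-realizable.

\begin{thebibliography}{99}

\bibitem{APC90}
S. Arnborg, A. Proskurowski and D.G. Corneil.
Forbidden minors characterization of partial 3-trees.
{\em Discrete Math.} 80:1--19, 1990.

\bibitem{Bar95}
A. Barvinok.
Problems of distance geometry and convex properties of quadratic maps.
{\em Discrete Comput. Geom.} 13:189--202, 1995.

\bibitem{Belk}
M. Belk.
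Realizability of graphs in three dimensions.
{\em Discrete Comput. Geom.} 37:139--162, 2007.

\bibitem{BC}
M. Belk and R. Connelly.
Realizability of graphs.
{\em Discrete Comput. Geom.} 37:125--137, 2007.

\bibitem{Du65}
R.J. Duffin.
Topology of series-parallel networks.
{\em J. Math. Anal. Appl.} 10:303--318, 1965.

\bibitem{H96}
H. van der Holst.
{\em Topological and Spectral Graph Characterizations.}
Ph.D. thesis, University of Amsterdam, 1996.

\bibitem{H03}
H. van der Holst.
Two tree-width-like graph invariants.
{\em Combinatorica} 23:633--651, 2003.

\bibitem{LV12}
M. Laurent and A. Varvitsiotis.
The Gram dimension of a graph.
In {\em Proceedings of ISCO 2012}. arXiv:1112.5960.

\bibitem{LV14}
M. Laurent and A. Varvitsiotis.
A new graph parameter related to bounded rank positive semidefinite matrix completions.
{\em Math. Program.} 145:291--325, 2014. arXiv:1204.0734.

\bibitem{Pa98}
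G. Pataki.
On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues.
{\em Math. Oper. Res.} 23:339--358, 1998.

\bibitem{Sh82}
A. Shapiro.
Rank-reducibility of a symmetric matrix and sampling theory of minimum trace factor analysis.
{\em Psychometrika} 47:187--199, 1982.

\bibitem{SY06}
A.M.-C. So and Y. Ye.
A semidefinite programming approach to tensegrity theory and realizability of graphs.
In {\em Proceedings of SODA 2006}, pages 766--775.

\end{thebibliography}

\end{document}
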